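\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ret}{ret}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}
\title{Quantitative stabilization of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
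\begin{abstract}
  Closed simply connected smooth $4$-manifolds with the same intersection form become diffeomorphic after connected sum with enough copies of $S^2\times S^2$.  We bound the number of copies.  If both manifolds have metrics of bounded geometry which can be swept out by hypersurfaces of volume at most $w$, then $O(w^{1+\epsi})$ copies suffice for every $\epsi>0$, whatever their volumes and Betti numbers.  The same bound holds for the number of handles in an $h$-cobordism between them.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $X'$ be closed, simply connected, smooth $4$-manifolds with isomorphic intersection forms.  Wall \cite{Wall2} proved that
\[X\cs k(S^2\times S^2)\cong X'\cs k(S^2\times S^2)\]
for some $k$.  How large must $k$ be?  We write $s(X,X')$ for the least value that works.

It is a well-known open problem whether $s(X,X')$ is always at most $1$ \cite[Problem 4.7]{K3}.  This has been verified for many explicit families; see for example \cite{Mandelbaum,Auckly,BS}.  On the other hand, one stabilization is not enough for contractible manifolds with boundary \cite{Kang}, and no fixed number is enough for stably diffeomorphic closed manifolds with arbitrary fundamental group \cite{Nicholson}.  The known upper bounds rely on knowing how $X'$ is obtained from $X$.  We are not aware of a published estimate which applies to every pair.

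Here we give such an estimate.  A Riemannian manifold has \emph{bounded geometry} if its sectional curvatures lie in $[-1,1]$ and its injectivity radius is at least $1$.  A Riemannian $4$-manifold has \emph{width at most $w$} if it carries a continuous real function all of whose level sets have $3$-dimensional Hausdorff measure at most $w$.  Every closed $4$-manifold has a metric of bounded geometry and finite width.
\begin{thm}\label{thm:dissolve}
  Let $X$ be a closed, simply connected, non-spin $4$-manifold with a metric of bounded geometry and width at most $w$.  Then for every $\epsi>0$ there is a $k\leq C(\epsi)w^{1+\epsi}$ such that $X\cs k(S^2\times S^2)$ is a connected sum of copies of $\CP^2$ and $\overline{\CP}{}^2$.
\end{thm}
The volume and the second Betti number of $X$ play no role; both can be arbitrarily large for a fixed $w$.

\subsection{Discussion}
In Wall's argument, $k$ is the number of $2$-handles in a cobordism from $X$ to $X'$.  This connects our question with Gromov's problem of finding small nullcobordisms \cite{Gromov}.  Manin and Weinberger showed that a nullcobordant manifold of bounded geometry and volume $V$ has a filling of volume $O(V^{1+\epsi})$, in the smooth category in the appendix to \cite{CDMW} and in the PL category in \cite{MW}.  For non-spin manifolds of volume at most $V$, one can feed such a filling into Wall's argument and get $s(X,X')=O(V^{1+\epsi})$.  An argument which only counts the handles of such a filling cannot give a bound independent of the volume.

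However, a summand $S^2\times S^2$ can be used more than once.  This is familiar from examples, and Hayden calls it \emph{recycling} \cite[\S2.1]{Hayden}; a related idea underlies the stabilization distance for surfaces of Juh\'asz and Zemke \cite{JZ}.  In the form in which we use it, the principle says that the length of a cobordism is irrelevant.  It is enough to control the Euler characteristics and fundamental groups of its level sets.  We therefore look for a very long cobordism which takes $X$ apart one slice at a time.

The spin case raises a further difficulty.  It is natural to try to convert the slices we remove into copies of the $K3$ surface and $S^2\times S^2$.  But as long as the $11/8$ conjecture is open, we cannot be sure that there is enough homology to do so.  Instead we assemble $X'$ while $X$ is being taken apart, and choose the order of the two processes so that signature and Euler characteristic both stay balanced.  This leads to our main result.

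\begin{thmA}
  For every $\epsi>0$ there is a constant $C(\epsi)$ with the following property.  Let $X$ and $X'$ be closed, simply connected, smooth $4$-manifolds with isomorphic intersection forms.  If both have metrics of bounded geometry and width at most $w$, then
  \[s(X,X')\leq C(\epsi)w^{1+\epsi}.\]
  The same holds if $w$ bounds the volumes in place of the widths.
\end{thmA}
The theorem does not decide whether one stabilization, or any universal number, is always enough.  It does show that in a pair which needs $k$ stabilizations, one of the manifolds has width at least $c(\epsi)k^{1-\epsi}$ in every metric of bounded geometry.  Our constants come from compactness arguments and are not explicit.

\subsection{Overview of proof}
Fix a large integer $n$.  The argument has five steps.
\begin{enumerate}
\item Stretch $X$ out along its sweepout and embed it, with a tubular neighborhood of definite thickness, in a long cylinder in $\RR^n\times\RR$ of radius about $R=w^{1/(n-9)}$.
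\item Form the Thom map of this embedding.  Its derivatives are bounded independently of $X$.
\item Cut the cylinder into slabs of length $R$.  Using Lipschitz nullhomotopies, close up the part of $X$ lying over any set $I$ of slabs to a closed manifold $X_I$.  Adding or deleting one slab changes $X_I$ by a cobordism with $O(R^{n+2})$ handles, up to copies of a fixed manifold.
\item Show that a chain of such cobordisms, of any length, costs $O(R^{n+2})$ stabilizations, as long as Euler characteristics and fundamental groups stay under control.
\item Find such a chain from $X$ to $X'$, passing through manifolds built from $X_I\sqcup X'_{I'}$.
\end{enumerate}
The resulting exponent is $(n+2)/(n-9)$, which tends to $1$.  The device of letting the ambient dimension grow is taken from the appendix to \cite{CDMW} and from \cite{MW}.

\subsection{Notation}
Manifolds are smooth and oriented, and $\cong$ denotes orientation-preserving diffeomorphism.  We write $\chi$ for the Euler characteristic and $\sigma$ for the signature.  The \emph{weight} $\omega(M)$ of a closed manifold is its number of components plus the sum, over components, of the least number of normal generators of the fundamental group.

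We put $G=\Spin$ if $X$ is spin and $G=\SO$ otherwise.  A \emph{$G$-manifold} is accordingly a manifold with a spin structure or an orientation.  Recall that $\Omega_3^G=0$ and that $\Omega_4^G\cong\ZZ$ is generated by a simply connected manifold $K$ of nonzero signature, namely the $K3$ surface or $\CP^2$.  For $\mu\in\ZZ$, the symbol $\mu K$ denotes the disjoint union of $|\mu|$ copies of $K$ or of $-K$, according to the sign of $\mu$.

From \S\ref{S:embed} on, $n\geq20$ is fixed.  \emph{Constants} are positive numbers which depend only on $n$ and on choices made independently of $X$.  This applies to $c$ and $C$, which may change from line to line, to $O(\cdot)$, and to the word ``bounded''.  A smooth map is \emph{tame} if, for each $r\geq1$, its derivatives of order $r$ are bounded by a constant depending on $r$.  On $X$ we compute these in normal coordinates.

Let $\Sigma\subset\RR^D$ be a compact submanifold, possibly with boundary.  Call a pair $(z,L)\in\RR^D\times\operatorname{Hom}(\RR^m,\RR^D)$ \emph{degenerate} if $z\in\Sigma$ and $\operatorname{im}L+T_z\Sigma\neq\RR^D$.  A map from a Riemannian $m$-manifold to $\RR^D$ is \emph{uniformly transverse} to $\Sigma$ if its $1$-jets are at least a constant distance from the closed set of degenerate pairs.

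\section{Examples and corollaries}

In this section $X$ and $X'$ are closed simply connected $4$-manifolds with isomorphic intersection forms.

\subsection{Triangulations}
The combinatorial counterpart of width is pathwidth.  A graph has pathwidth at most $p$ if and only if its vertices can be ordered $v_1,v_2,\ldots$ so that, for every $k$, at most $p$ of $v_1,\ldots,v_k$ have a neighbor after $v_k$ \cite{Kinnersley}.
\begin{cor}
  Suppose that $X$ and $X'$ have smooth triangulations in which each vertex lies in at most $L$ simplices and whose $1$-skeleta have pathwidth at most $p$.  Then $s(X,X')\leq C(L,\epsi)p^{1+\epsi}$.
\end{cor}
\begin{proof}
  The smoothing construction of \cite[Appendix A]{MW} gives $X$ a Riemannian metric whose curvature is bounded, and whose injectivity radius is bounded below, in terms of $L$.  Its restriction to each simplex belongs to a finite list depending only on $L$.  Rescale this metric to have bounded geometry.

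  Let $h$ be the simplexwise linear function with $h(v_i)=i$.  A level set of $h$ meets at most $L(p+1)$ simplices, each in a hyperplane section.  So the width of $X$, and likewise that of $X'$, is at most $C(L)p$.
\end{proof}
A graph with $V$ vertices and treewidth $t\geq1$ has pathwidth $O(t\log V)$ \cite{KS}.  For triangulations of bounded degree and bounded treewidth, the number of stabilizations is therefore $O((\log V)^{1+\epsi})$.

\subsection{Manifolds built from blocks}
Many exotic manifolds are made by gluing standard pieces along their boundaries.  Our bound does not depend on the gluing maps.  Note that if the result is simply connected, then the graph recording the gluings is a tree.
\begin{cor}\label{cor:blocks}
  Let $\mathcal B$ be a finite set of compact connected $4$-manifolds.  Suppose that $X$ and $X'$ are each obtained from at most $b$ copies of members of $\mathcal B$, where $b\geq2$, by identifying boundary components in pairs by arbitrary diffeomorphisms.  Then
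  \[s(X,X')\leq C(\mathcal B,\epsi)(\log b)^{1+\epsi}.\]
  If both gluing trees are paths, then $s(X,X')\leq C(\mathcal B)$.
\end{cor}
\begin{proof}
  Fix a metric on each $3$-manifold $Y$ which occurs as a boundary component, and metrics on the blocks which are products near the boundary.  The mapping class group of $Y$ is finitely generated, by \cite{HM} and geometrization; see \cite{HongM}.  Hence any gluing can be realized by inserting a neck made of cylinders $Y\times[0,1]$ whose metrics come from a finite list.  After a rescaling depending only on $\mathcal B$, this gives a metric of bounded geometry on $X$.

  Number the blocks so that, for every $k$, at most $e$ necks join the first $k$ blocks to the others.  For a path we can take $e=1$.  In general we can take $e\leq C(\mathcal B)\log b$: put first a vertex whose removal leaves subtrees of at most half the size, and then order these subtrees one after another, recursively.

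  On each member of $\mathcal B$ fix a Morse function to $[0,1/2]$ which vanishes exactly on the boundary.  On the $i$th block of $X$, add $i$ to this function.  Extend over each neck by a strictly monotone function of the interval coordinate.  Every level set then has volume at most $C(\mathcal B)(e+1)$.  The same applies to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dissolve}]
  The intersection form of $X$ is odd.  It is therefore diagonalizable, by the classification of indefinite forms or by Donaldson's theorem \cite{Don83}.  Let $X'$ be the connected sum of copies of $\CP^2$ and $\overline{\CP}{}^2$ with this form.  By the proof of Corollary \ref{cor:blocks}, $X'$ has a metric of bounded geometry whose width is at most a universal constant.  Since $w$ is bounded away from zero (Lemma \ref{lem:order}), the Main Theorem gives the result.
\end{proof}

\subsection{$h$-cobordisms}
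Although the cobordism in our proof is very long, we can afterwards replace it by a short one.
\begin{cor}
  Under the hypotheses of the Main Theorem, every smooth $h$-cobordism between $X$ and $X'$ has a handle decomposition with at most $C(\epsi)w^{1+\epsi}$ handles.
\end{cor}
\begin{proof}
  Such an $h$-cobordism is determined, up to diffeomorphism relative to the boundary, by the isometry $\ph:H_2(X)\to H_2(X')$ which it induces \cite{Kreck}.  Let $k=s(X,X')+2$.  The form of $X\cs(k-1)(S^2\times S^2)$ is indefinite, so every automorphism of the form of $X\cs k(S^2\times S^2)$ is induced by a diffeomorphism \cite{Wall1}.  Thus some diffeomorphism between the $k$-fold stabilizations induces $\ph$ on $H_2(X)$ and exchanges the classes of the two factors in each $S^2\times S^2$.

  Attach $k$ trivial $2$-handles to each of $X\times[0,1]$ and $X'\times[0,1]$, and glue the results by this diffeomorphism.  We obtain an $h$-cobordism with $2k$ handles which induces $\ph$.
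\end{proof}

\section{Efficient embeddings of a sweepout}\label{S:embed}

This section carries out step (1).  Until the end of \S\ref{S:cut}, $X$ is a closed simply connected $4$-manifold of bounded geometry and width at most $w$.

By \cite{BMR}, after a uniformly bilipschitz change of metric we may assume that each covariant derivative of the curvature is bounded.  The injectivity radius remains bounded below \cite{CGT}.  Rescaling by a constant, we may assume that it is at least $100$, and that the exponential maps are $2$-bilipschitz on balls of radius $20$.  The transition maps between normal charts are then tame \cite{Eichhorn}.  These changes multiply $w$ by at most a constant.

Let $x_1,\ldots,x_N$ be a maximal $1$-separated subset of $X$, and write $B_i(r)$ for the ball of radius $r$ about $x_i$.  The balls $B_i(1)$ cover $X$, and the balls $B_i(20)$ have bounded overlap.

\begin{lem}\label{lem:order}
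  We have $w\geq c$.  The points $x_i$ can be ordered so that, for every $k$, there are at most $Cw$ pairs $i\leq k<j$ with $d(x_i,x_j)\leq4$.
\end{lem}
\begin{proof}
  Let $h$ be a function as in the definition of width.  Choose $t_i$ so that $\{h<t_i\}$ contains exactly half the volume of $B_i(1)$, and order the points so that $t_1\leq\cdots\leq t_N$.  For a pair as in the statement, both $\{h<t_k\}$ and $\{h>t_k\}$ meet $B_i(5)$ in volume at least $c$.  By the relative isoperimetric inequality, $h^{-1}(t_k)\cap B_i(5)$ has $3$-dimensional measure at least $c$.  Bounded overlap now bounds the number of pairs by $Cw$.  Since $X$ is connected, there is at least one such pair for $k=1$, so $w\geq c$.
\end{proof}
\begin{rmk}
  This is the only place where we use the width.  If $w$ bounds the volume instead, then $N\leq Cw$ and the lemma holds for any ordering.
\end{rmk}

\subsection{Stretching}
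Let $\{\ph_i\}$ be a tame partition of unity with $\ph_i$ supported in $B_i(2)$.  Fix a smooth nondecreasing function $\beta$ which is $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$.  On $X\times\RR$ define
\[u(x,t)=-\tfrac12+\psi(x)+\sum_{i=1}^N\beta(t-i+1)\ph_i(x),\]
where $\psi$ is a tame function with $|\psi|\leq1/8$.  We choose $\psi$ so that $u$ is uniformly transverse to $\{0\}$.  To do so, apply Lemma \ref{lem:transverse} to the $N$ functions on $X\times[0,1]$ obtained by restricting $u-\psi$ to the intervals $k-1\leq t\leq k$.  Only boundedly many of these are distinct over any one unit ball, because only boundedly many $\ph_i$ are nonzero there.

Note that $u$ does not depend on $t$ within distance $1/4$ of an integer.  Put
\[U_k=\{x\in X: |u(x,t)|\leq1/4\text{ for some }t\in[k-1,k]\}.\]

\begin{lem}\label{lem:stretch}
  The hypersurface $u^{-1}(0)$ lies in $X\times(0,N)$ and is diffeomorphic to $X$.  Each $U_k$ is covered by at most $Cw$ of the balls $B_i(1)$.
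\end{lem}
\begin{proof}
  We have $u\leq-3/8$ for $t\leq0$ and $u\geq3/8$ for $t\geq N$.  For small $\alpha>0$, transversality shows that $u$ and $u+\alpha t$ have isotopic zero sets in $X\times[0,N]$.  The second function is strictly increasing in $t$, so its zero set is a graph over $X$.

  If $x\in U_k$, then for some $t\in[k-1,k]$ the sum in the definition of $u$ lies strictly between $0$ and $1$.  So $\ph_i(x)>0$ for some $i\leq k$, and $\ph_j(x)>0$ for some $j\geq k$.  Hence $x$ lies in $B_k(2)$, or in $B_i(2)$ for one of the pairs counted in Lemma \ref{lem:order}.
\end{proof}

\subsection{A random map}
Next we choose a path of immersions $X\to\RR^n$ which embed $U_k$ during the $k$th unit of time.  As in Gromov and Guth \cite{GG}, the choice is random.  To make the estimate independent of $N$, we use the Lov\'asz local lemma \cite{EL}, which was applied to embeddings of this kind by Portnoy \cite{Portnoy}.

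We need the following version.  Consider finitely many events, each determined by some of a family of independent random variables.  Suppose that for each event, the probabilities of all events which share a variable with it (itself included) sum to at most $1/4$.  Then with positive probability none of the events occurs.

\begin{lem}\label{lem:embed}
  There are a number $R\leq Cw^{1/(n-9)}$ and a bounded tame map $F:X\times\RR\to\RR^n$ such that $F_t=F(\cdot,t)$ does not depend on $t$ within distance $1/4$ of an integer, and:
  \begin{enumerate}[(i)]
  \item $|F_t(x)-F_t(y)|\geq c\,d(x,y)$ whenever $d(x,y)\leq1$;
  \item $|F_t(x)-F_t(y)|>2/R$ whenever $t\in[k-1,k]$, $x,y\in U_k$ and $d(x,y)\geq1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $z_i$ be the normal coordinates at $x_i$.  Let $\rho_i$ be a tame cutoff function equal to $1$ on $B_i(2)$ and supported in $B_i(3)$.  Put $\Phi_i=(\rho_i,\rho_iz_i):X\to\RR^5$.  If $x\in B_i(1)$ and $d(x,y)\geq1$, then $|\Phi_i(x)-\Phi_i(y)|\geq c$.

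  For $0\leq k\leq N$ and $1\leq i\leq N$, let $A_{k,i}$ be an $n\times5$ matrix.  We choose all the entries of these matrices independently and uniformly from $[-1,1]$.  For $\lambda\in[0,1]$ put
  \[F_{k,\lambda}=\sum_i\bigl((1-\lambda)A_{k-1,i}+\lambda A_{k,i}\bigr)\Phi_i.\]
  Define $F_t=F_{k,\beta(t-k+1)}$ for $t\in[k-1,k]$, and extend constantly in $t$ outside $[0,N]$.  This map is bounded and tame for every choice of the matrices.

  Suppose that $e\in\RR^5$ has $|e|\geq c$.  One of $\lambda$ and $1-\lambda$ is at least $1/2$, so the random vector $((1-\lambda)A_{k-1,i}+\lambda A_{k,i})e$ has bounded density on $\RR^n$.  This remains true if we add an independent random vector to it.  We use this to estimate the probabilities of two kinds of events.

  For each $k$ and $i$, work in the coordinates $z_i$ on $B_i(2)$ and consider the difference quotient
  \[\frac{F_{k,\lambda}(z+re)-F_{k,\lambda}(z)}{r}=\int_0^1dF_{k,\lambda}(z+sre)\,e\,ds,\qquad |e|=1.\]
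  It is a $C$-Lipschitz function of $(\lambda,z,e,r)$, which ranges over a bounded $9$-dimensional set.  Let $\alpha>0$ be small.  The event of the first kind is that the quotient has norm at most $\alpha$ somewhere.  In that case it has norm at most $C\alpha$ at one of the $O(\alpha^{-9})$ points of a fixed $\alpha$-net.  The difference quotient of $\Phi_i$ is the unit vector $(0,e)$, so the event has probability at most $C\alpha^{n-9}$.

  For each $k$, fix a cover of $U_k$ as in Lemma \ref{lem:stretch}.  For each pair of balls $B_i(1)$, $B_j(1)$ of this cover, allowing $i=j$, the event of the second kind is that
  \[|F_{k,\lambda}(x)-F_{k,\lambda}(y)|\leq2/R\]
  for some $\lambda\in[0,1]$, $x\in B_i(1)$ and $y\in B_j(1)$ with $d(x,y)\geq1$.  Using a $1/R$-net in the set of such $(\lambda,x,y)$, we see that its probability is at most $CR^{9-n}$.

  Every event depends on boundedly many matrices.  Every matrix affects boundedly many events of the first kind and $O(w)$ of the second.  The sums in the local lemma are therefore at most $C(\alpha^{n-9}+wR^{9-n})$.  This is at most $1/4$ if $\alpha$ is a small constant and $R$ is a large constant multiple of $w^{1/(n-9)}$.  An outcome which avoids all the events satisfies (i) and (ii).
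\end{proof}
Since $w\geq c$, we may increase $R$ and assume that it exceeds any given constant.

\section{The Thom map}\label{S:thom}

We now carry out step (2).  The target of the Thom map must be independent of $X$.  It is convenient to place it in a Euclidean space, so that maps to it can be smoothed and perturbed linearly.

\subsection{Classifying the normal bundle}
By Lemma \ref{lem:embed}(i), each $F_t$ is an immersion.  Let $\nu$ be the bundle of rank $n-4$ over $X\times\RR$ whose fiber at $(x,t)$ is the orthogonal complement of $dF_t(T_xX)$ in $\RR^n$.  With either orientation, $\nu$ has a $G$-structure.

Cover $X\times\RR$ by the sets $B_i(2)\times(k-1,k+1)$, $k\in\ZZ$.  Color them with a constant number $\ell\geq2$ of colors so that sets of the same color are disjoint.  On each set, radial parallel transport gives a tame orthonormal frame of $\nu$.  Lift it to a section of the principal $G(n-4)$-bundle.  The resulting transition functions are tame.

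Fix an embedding $G(n-4)\subset O(d)$ with $d\geq n$.  Let $\Lambda$ be the quotient by $G(n-4)$ of the Stiefel manifold of linear isometric embeddings $\RR^d\to\RR^{\ell d}$.  This is a closed manifold with a vector bundle $\xi$ of rank $n-4$, and the map $\Lambda\to BG$ which classifies $\xi$ stably is $6$-connected.

Choose tame functions $\eta_1,\ldots,\eta_\ell$ with $\sum\eta_a^2=1$, where $\eta_a$ is supported in the sets of color $a$.  Send a point of the principal bundle to $(\eta_1g_1,\ldots,\eta_\ell g_\ell)$, where $g_a\in O(d)$ is its coordinate in the trivialization of color $a$.  This is an equivariant map to the Stiefel manifold.  It induces a fiberwise isometric bundle map $\gamma:\nu\to\xi$, which is tame on the unit disk bundle.  Since $\nu$ does not depend on $t$ within $1/4$ of an integer, we may reparametrize $\gamma$ in those intervals so that it does not depend on $t$ within $1/10$ of an integer.

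\subsection{The target}
Let $E$ be the total space of $\xi\oplus\RR$, smoothly embedded in some $\RR^{D-1}$, and let $E'\subset E$ be its disk bundle of radius $1/2$.  Let $T\subset\RR^D$ be the union of $\{1\}\times E'$ and the cone on $\{1\}\times\partial E'$ with vertex $0$.  Then $T$ is the Thom space of a bundle of rank $n-3$.  It is $(n-4)$-connected, and by Thom's theorem
\begin{equation}\label{eq:thom}
  \pi_n(T)\cong\Omega_3^G=0,\qquad\pi_{n+1}(T)\cong\Omega_4^G\cong\ZZ.
\end{equation}
Fix a radial collapse map $j:E\to T$ which is smooth as a map to $\RR^D$, with $j(e)=(1,e)$ on vectors of length at most $1/4$ and $j(e)=0$ on vectors of length at least $3/4$.

The set $T$ is bilipschitz to a finite simplicial complex.  So for a small constant $\delta$ there is a Lipschitz retraction $\ret$ of its closed $\delta$-neighborhood onto it.  Put $\kappa=\Lip(\ret)+2$.

Near the zero section, $T$ is a smooth submanifold of $\RR^D$.  Let $\Sigma$ be the union of the disks of radius $2\delta$ normal to $T$ at the points of the zero section.  If $\delta$ is small, then $\Sigma$ is a compact submanifold which meets $T$ only in the zero section, and $\partial\Sigma$ is at distance $2\delta$ from $T$.  The normal bundle of $\Sigma$ is the pullback of $\xi\oplus\RR$.

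For $0\leq\theta\leq\delta$, call a map $g:\RR^m\to\RR^D$ \emph{$\theta$-regular} if it is tame, is uniformly transverse to $\Sigma$, and takes values within $\theta$ of $T$.  Then $g^{-1}(\Sigma)$ is a properly embedded submanifold of codimension $n-3$, without boundary.  It inherits a $G$-structure from $\xi$.

\begin{lem}\label{lem:thom}
  There is a $0$-regular map $f:\RR^n\times\RR\to T$ with $f^{-1}(\Sigma)\cong X$.  It is supported in $\{(y,\tau):|y|\leq CR,\ 0<\tau<RN\}$, and it does not depend on $\tau$ within distance $R/10$ of $R\ZZ$.
\end{lem}
\begin{proof}
  Let $\mathcal O$ be the set of $(x,t,v)$ with $v\in\nu_{(x,t)}$, $|v|<1$ and $R|u(x,t)|<1$.  Define
  \[\Psi:\mathcal O\to\RR^n\times\RR,\qquad\Psi(x,t,v)=(RF_t(x)+v,\,Rt).\]
  We claim that $\Psi$ is injective.  Suppose that $\Psi(x,t,v)=\Psi(x',t,v')$ with $t\in[k-1,k]$.  Then $x,x'\in U_k$, and the vector $\Delta=R(F_t(x')-F_t(x))=v-v'$ has norm less than $2$.  So $d(x,x')<1$ by Lemma \ref{lem:embed}(ii).  Since $v$ and $v'$ are normal to $F_t$ at $x$ and $x'$, Lemma \ref{lem:embed}(i) and Taylor's theorem give
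  \[c^2R^2d(x,x')^2\leq|\Delta|^2=\langle\Delta,v\rangle-\langle\Delta,v'\rangle\leq CR\,d(x,x')^2.\]
  As $R$ is large, $x=x'$, and hence $v=v'$.

  Use $Rx$, $Rt$ and the components of $v$ in a tame frame as local coordinates on $\mathcal O$.  In these coordinates $\Psi$ is tame.  By Lemma \ref{lem:embed}(i), its differential is within $O(1/R)$ of a matrix with bounded inverse.  So $\Psi$ is an open embedding with tame inverse.  Put
  \[f(\Psi(x,t,v))=j\bigl(\gamma(v),\,Ru(x,t)\bigr),\]
  and let $f=0$ off the image of $\Psi$.  The right-hand side is tame in our coordinates and has compact support in $\mathcal O$.  Thus $f$ is smooth and tame.

  Where $f$ is close to $\Sigma$, both $|v|$ and $R|u|$ are small.  At such points the $v$-directions map isometrically onto the fiber of $\xi$.  The function $Ru$ does not depend on $v$, and its gradient in the other coordinates has norm $|du|\geq c$.  So $f$ is uniformly transverse to $\Sigma$.

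  Finally, $f^{-1}(\Sigma)$ is diffeomorphic to $u^{-1}(0)$, and hence to $X$.  We orient $\nu$ so that the orientations agree.
\end{proof}

\section{Cutting and capping}\label{S:cut}

We turn to step (3).  The homotopy-theoretic input is the following.
\begin{thm}[{\cite[Theorem B]{CDMW}}]\label{thm:CDMW}
  Let $A$ be a finite $m$-dimensional complex, and let $Y$ be a simply connected finite complex which is rationally a product of Eilenberg--MacLane spaces through dimension $m$.  For $L\geq1$, any two homotopic $L$-Lipschitz maps $A\to Y$ are joined by a $C(A,Y)L$-Lipschitz homotopy $A\times[0,1]\to Y$.
\end{thm}
Since $T$ is $(n-4)$-connected, it satisfies the hypothesis through dimension $2n-8>n+2$.

\begin{lem}\label{lem:fill}
  Let $m\in\{n,n+1\}$, and let $Q\subset\RR^{m+1}$ be a box whose sides have lengths between $R/10$ and $CR$.  Let $\theta\leq\delta/\kappa$ be a constant, and let $g$ be a $\theta$-regular map defined outside the interior of $Q$.  If $\ret\circ g|_{\partial Q}$ is nullhomotopic in $T$, then some $\kappa\theta$-regular map on $\RR^{m+1}$ agrees with $g$ outside the $10$-neighborhood of $Q$.
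\end{lem}
\begin{proof}
  After scaling by $1/R$, the box is uniformly bilipschitz to the unit ball, and $\ret\circ g|_{\partial Q}$ is $CR$-Lipschitz.  Apply Theorem \ref{thm:CDMW} and scale back.  This extends $\ret\circ g$ over $Q$ to a $C$-Lipschitz map $g_0:\RR^{m+1}\to T$.  Convolution at a small constant scale gives a tame map $g_1$ with $|g_1-g_0|\leq\theta$.

  Outside $Q$ we have $|g-g_0|\leq(\kappa-1)\theta$.  Use a tame cutoff function to interpolate linearly between $g_1$ near $Q$ and $g$ at distance at least $2$ from $Q$.  The resulting map is tame and within $(\kappa-1)\theta$ of $g_0$.  Finally apply Lemma \ref{lem:transverse}, with a perturbation of size at most $\theta$, to the unit balls about a maximal $1$-separated subset of the $3$-neighborhood of $Q$.
\end{proof}

\begin{lem}\label{lem:handles}
  Let $m\in\{n,n+1\}$, and let $g:\RR^m\times\RR\to\RR^D$ be $\delta$-regular.  Suppose that $g(y,s)=0$ for $y$ outside a compact set, and that $\partial g/\partial s=0$ outside a box $Q$ with sides at most $CR$.  Then $g^{-1}(\Sigma)$ gives a $G$-cobordism between its slices at $s\ll0$ and $s\gg0$ which has $O(R^{m+1})$ handles.
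\end{lem}
\begin{proof}
  Let $W=g^{-1}(\Sigma)$.  By tameness and uniform transversality, $W$ is a graph of bounded $C^2$ norm in a ball of constant radius about each of its points.  So its second fundamental form is bounded, and $W\cap Q$ has volume $O(R^{m+1})$.

  Consider the height functions on $W$ in the directions of unit vectors with positive $s$-component.  They are proper, and their very low and very high level sets are graphs over the two slices.  They have no critical points outside $Q$, since $\partial/\partial s$ is tangent to $W$ there.  Almost all of them are Morse.

  As in Chern and Lashof \cite{CL}, apply the area formula to the Gauss map of the unit normal bundle of $W\cap Q$.  Its Jacobian is bounded, so the average number of critical points is $O(\operatorname{vol}(W\cap Q))$.  Choose a Morse height function with at most the average number.
\end{proof}

Together these lemmas show that a local change in a regular map gives a cobordism with few handles.
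\begin{lem}\label{lem:replace}
  Let $g,g':\RR^n\times\RR\to\RR^D$ be $(\delta/\kappa)$-regular maps with compact support in $\{|y|\leq CR\}$.  Suppose that they agree for $\tau$ outside an interval of length $3R$.  Then for some $\mu\in\ZZ$ there is a $G$-cobordism with $O(R^{n+2})$ handles from $g^{-1}(\Sigma)$ to $(g')^{-1}(\Sigma)\sqcup\mu K$.
\end{lem}
\begin{proof}
  The maps $\ret\circ g$ and $\ret\circ g'$ agree outside a box with sides $O(R)$.  Let $\mu\in\pi_{n+1}(T)\cong\ZZ$ be their difference class.  We are in the stable range, so the Hurewicz map $\pi_{n+1}(T)\to H_{n+1}(T;\RR)$ is injective.  The image of $\mu$ is represented by a Lipschitz cycle of volume $O(R^{n+1})$.  Therefore $|\mu|=O(R^{n+1})$.

  Fix once and for all a compactly supported Thom map $\RR^{n+1}\to T$ for $K$ which is smooth as a map to $\RR^D$ and transverse to $\Sigma$.  We can fit $|\mu|$ translates of its support into a cube of side $O(R)$ next to the box and disjoint from the supports of $g$ and $g'$.  Let $g''$ be obtained from $g'$ by inserting there $|\mu|$ copies of this map, reflected if $\mu<0$.  Then $(g'')^{-1}(\Sigma)=(g')^{-1}(\Sigma)\sqcup\mu K$.

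  Now $g$ and $g''$ differ only in the interior of a box $Q_0$ with sides between $R$ and $CR$.  On $Q_0$, their retractions to $T$ are homotopic relative to the boundary.  Define a map on the complement of the interior of $Q_0\times[0,R]$ in $\RR^{n+1}\times\RR$ to be $g$ for $s\leq0$, to be $g''$ for $s\geq R$, and to be their common value elsewhere.  Extend it by Lemma \ref{lem:fill} and apply Lemma \ref{lem:handles}.
\end{proof}

We can now summarize everything we need to know about $X$.  A subset of $\{1,\ldots,N\}$ is an \emph{arc} if it consists of consecutive residues modulo $N$.  We count the empty set and the whole set as arcs.
\begin{prop}\label{prop:pieces}
  There are a number $\Theta\leq Cw^{(n+2)/(n-9)}$, integers $\chi_k$ and $\sigma_k$ for $1\leq k\leq N$, and closed $4$-dimensional $G$-manifolds $X_I$ for $I\subseteq\{1,\ldots,N\}$, with the following properties.
  \begin{enumerate}[(i)]
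  \item $X_\emptyset=\emptyset$ and $X_{\{1,\ldots,N\}}\cong X$.
  \item $|\chi_k|,|\sigma_k|\leq\Theta$, $\sum\chi_k=\chi(X)$, and $\sum\sigma_k=\sigma(X)$.
  \item If $I$ and $J$ differ by one element, then for some $\mu\in\ZZ$ there is a $G$-cobordism from $X_I$ to $X_J\sqcup\mu K$ with at most $\Theta$ handles.
  \item If $I$ is an arc, then
    \[\Bigl|\chi(X_I)-\sum_{k\in I}\chi_k\Bigr|\leq\Theta,\qquad\Bigl|\sigma(X_I)-\sum_{k\in I}\sigma_k\Bigr|\leq\Theta,\qquad\omega(X_I)\leq\Theta.\]
  \end{enumerate}
\end{prop}
\begin{proof}
  We take $\Theta$ to be a large constant multiple of $R^{n+2}$.  Identify $X$ with $f^{-1}(\Sigma)$, and let $P_k$ be its intersection with the $k$th slab $\RR^n\times[R(k-1),Rk]$.  Extend the restriction of $f$ to this slab constantly in $\tau$.  Lemma \ref{lem:handles} then shows that $P_k$ is a cobordism with $O(R^{n+1})$ handles.  Put $\chi_k=\chi(P_k)$ and $\sigma_k=\sigma(P_k)$.  Both invariants are additive under gluing along closed $3$-manifolds, which gives (ii).

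  The slice $f_k=f(\cdot,Rk)$ is $0$-regular, because $f$ does not depend on $\tau$ near $Rk$.  Let $Q=[-CR,CR]^n\times[20,R/4]$, where the first factor contains the support of $f_k$ in its interior.  Outside the interior of $Q$, consider the map which is $f_k(y)$ for $s\leq20$ and $0$ elsewhere.  By \eqref{eq:thom}, Lemma \ref{lem:fill} applies with $\theta=\delta/\kappa^2$.  We get a $(\delta/\kappa)$-regular map $H_k$, supported in $\{|y|\leq CR\}$, such that
  \[H_k(y,s)=f_k(y)\quad\text{for }s\leq1,\qquad H_k(y,s)=0\quad\text{for }s\geq R/3.\]
  We take $H_0=H_N=0$.  The part of $H_k^{-1}(\Sigma)$ with $s\geq0$ is a \emph{cap} for $f_k^{-1}(\Sigma)$.  By Lemma \ref{lem:handles} it is built from its boundary with $O(R^{n+1})$ handles.

  Given $I$, let $\iota_k$ be $1$ if $k\in I$ and $0$ otherwise.  Define $g_I$ to vanish outside the $N$ slabs, and on the $k$th slab put
  \[g_I(y,\tau)=\begin{cases}
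      f(y,\tau)&\text{if }k\in I,\\
      \iota_{k-1}H_{k-1}\bigl(y,\tau-R(k-1)\bigr)+\iota_{k+1}H_k(y,Rk-\tau)&\text{if }k\notin I.
    \end{cases}\]
  The two terms in the second line have disjoint supports in the slab.  So $g_I$ is $(\delta/\kappa)$-regular, and we set $X_I=g_I^{-1}(\Sigma)$.  Property (i) is clear.  Changing $I$ by one element changes $g_I$ in at most three consecutive slabs, so (iii) follows from Lemma \ref{lem:replace}.

  Now let $I$ be an arc.  Then $X_I=P\cup Z$, where $P=\bigcup_{k\in I}P_k$ and $Z$ is the disjoint union of at most two caps or their mirror images.  The estimates for $\chi$ and $\sigma$ follow from additivity.

  It remains to bound the weight.  The handle decomposition of $Z$ and its dual show that $Z$ and $\partial Z$ have $O(R^{n+1})$ components, and that the fundamental groups of the components of $Z$ need $O(R^{n+1})$ generators in total.  Each component of $X_I$ either meets $Z$ or is all of $X$.  This bounds the number of components.

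  Let $P'$ be a component of $P$, and let $\hat P'$ be obtained by collapsing each boundary component of $P'$ to a separate point.  Since $X$ is simply connected, each of these boundary components separates $X$.  So the quotient map $P'\to\hat P'$ extends over $X$.  This map is onto on fundamental groups, and therefore $\hat P'$ is simply connected.  In other words, $\pi_1(P')$ is normally generated by loops in $\partial P'\subset Z$.

  By van Kampen's theorem, once we kill the fundamental groups of the components of $Z$, all that remains of the fundamental groups of $X_I$ comes from the graph recording how the components of $P$ and $Z$ are glued.  That graph has one edge for each component of $\partial Z$.  Hence $\omega(X_I)=O(R^{n+1})$.
\end{proof}

\section{Recycling stabilizations}

Step (4) is purely topological.  The point of the next lemma is that its conclusion does not involve $r$.
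\begin{lem}\label{lem:recycle}
  Let $\Theta\geq1$ be an integer, and let $M_0,\ldots,M_r$ be closed $4$-dimensional $G$-manifolds.  Suppose that $M_0$ and $M_r$ are connected and simply connected, have the same Euler characteristic $e$, and are not spin if $G=\SO$.  Suppose also that:
  \begin{enumerate}[(i)]
  \item $\chi(M_j)\leq e+\Theta$ and $\omega(M_j)\leq\Theta$ for every $j$;
  \item each $M_{j-1}$ is joined to $M_j$ by a $G$-cobordism with at most $\Theta$ handles.
  \end{enumerate}
  Then $s(M_0,M_r)\leq13\Theta$.
\end{lem}
\begin{proof}
  For $0<j<r$, take the connected sum of $S^4$ and all the components of $M_j$.  Then do surgery on a smallest set of normal generators of the fundamental group, using framings over which the $G$-structure extends.  If $G=\SO$, do one more surgery, on a trivial circle, to add a summand $S^2\mathbin{\tilde\times}S^2$.  The result $M_j^+$ is connected and simply connected, and it is not spin if $G=\SO$.  It is $G$-cobordant to $M_j$ with at most $\Theta+2$ handles, and
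  \[\chi(M_j^+)\leq e+3\Theta+4.\]
  Put $M_0^+=M_0$ and $M_r^+=M_r$.

  There is a $G$-cobordism from $M_{j-1}^+$ to $M_j^+$ with at most $3\Theta+4$ handles.  We treat it as in \cite{Wall2}.  Discard its closed components, and make it connected at the cost of at most two handles.  Cancel the $0$- and $5$-handles.  By surgery on circles in the interior, again respecting the $G$-structure, trade each $1$-handle for a $3$-handle and each $4$-handle for a $2$-handle.  We are left with $a$ handles of index $2$ followed by $b$ handles of index $3$, where $a+b\leq3\Theta+6$.

  Both ends are simply connected.  So the middle level is the connected sum of $M_{j-1}^+$ with $a$ sphere bundles over $S^2$, and also of $M_j^+$ with $b$ such bundles.  If $G=\Spin$, these bundles are trivial.  If $G=\SO$, they can be replaced by trivial ones because the ends are not spin \cite[Proposition 5.2.4]{GS}.  Thus
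  \[M_{j-1}^+\cs a(S^2\times S^2)\cong M_j^+\cs b(S^2\times S^2),\]
  and this manifold has Euler characteristic at most $e+9\Theta+16\leq e+26\Theta$.

  In particular, every $\chi(M_j^+)$ has the parity of $e$.  Stabilize each $M_j^+$ until its Euler characteristic is exactly $e+26\Theta$.  We have shown that consecutive manifolds in the resulting sequence are diffeomorphic.  Hence so are the first and the last.
\end{proof}

\section{Completing the proof}

For step (5) we use the mountain climbing lemma; see \cite{Whittaker}.
\begin{lem}\label{lem:climb}
  Let $p,q:[0,1]\to[0,1]$ be continuous piecewise linear functions which fix $0$ and $1$.  Then a piecewise linear path joins $(0,0)$ to $(1,1)$ within $\{(x,y):p(x)=q(y)\}$.
\end{lem}
\begin{proof}
  This set is a compact polyhedron containing the two corners.  If they were in different components, some arc in its complement would run from the left or top side of the square to the right or bottom side.  But $p(x)-q(y)$ is nonpositive on the former sides and nonnegative on the latter, so it would vanish somewhere on the arc.
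\end{proof}

We restate the main theorem in the form in which we prove it.  Since $w\geq c$, the version in the introduction follows on taking $n$ large.
\begin{thm*}
  Let $n\geq20$.  Let $X$ and $X'$ be closed simply connected $4$-manifolds with isomorphic intersection forms, each with a metric of bounded geometry whose width or volume is at most $w$.  Then $s(X,X')\leq C(n)w^{(n+2)/(n-9)}$.
\end{thm*}
\begin{proof}
  The two manifolds have the same $G$, the same Euler characteristic $e\geq2$, and the same signature $\lambda e$, where $|\lambda|\leq1$.  Apply Proposition \ref{prop:pieces} to both, with a common integer $\Theta$.  We use primes for the objects associated to $X'$.

  We first find a way of growing $X$ in which the signature stays proportional to the Euler characteristic.  Extend $\chi_k$ and $\sigma_k$ periodically to all $k\in\ZZ$.  Let $\hat\chi,\hat\sigma:\RR\to\RR$ be continuous functions with slopes $\chi_k$ and $\sigma_k$ on $[k-1,k]$.  Then $\hat\sigma-\lambda\hat\chi$ has period $N$.  Choose integers $s_0<s_1\leq s_0+N$ at which it attains its minimum and its maximum, respectively.

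  Lemma \ref{lem:climb} gives piecewise linear paths
  \[a:[0,1]\to[s_1-N,s_0],\qquad b:[0,1]\to[s_0,s_1],\]
  both starting at $s_0$ and ending at $s_1-N$ and $s_1$ respectively, such that $\hat\sigma-\lambda\hat\chi$ has the same value at $a(t)$ and $b(t)$ for every $t$.  (If this function is constant, any such paths will do.)  Let $I(t)$ be the arc of residues of the integers $k$ with $\lfloor a(t)\rfloor<k\leq\lfloor b(t)\rfloor$.  Put $p(t)=\hat\chi(b(t))-\hat\chi(a(t))$, so that $p(0)=0$ and $p(1)=e$.  By Proposition \ref{prop:pieces}(ii) and (iv),
  \begin{equation}\label{eq:balanced}
    \chi(X_{I(t)})=p(t)+O(\Theta),\qquad\sigma(X_{I(t)})=\lambda p(t)+O(\Theta).
  \end{equation}

  For every arc $I$ we have $\chi(X_I)\geq-2b_1(X_I)\geq-2\omega(X_I)\geq-2\Theta$.  Applying this to $I(t)$ and to its complement, we see that $p(t)$ is within $O(\Theta)$ of $[0,e]$.  So we may truncate $p$ to take values in $[0,e]$, and \eqref{eq:balanced} still holds.  Construct $I'(t)$ and $p'(t)$ for $X'$ in the same way.

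  Next we synchronize the two processes.  Apply Lemma \ref{lem:climb} to $1-p(1-t)/e$ and $p'(t)/e$.  It gives a piecewise linear path $(t,t')$ from $(1,0)$ to $(0,1)$ along which
  \[p(t)+p'(t')=e.\]
  Along this path the four integer endpoints of $I(t)$ and $I'(t')$ change finitely many times, each time by one.  When several change at once, we change them in turn.  This gives a sequence of pairs of arcs $(I_j,I'_j)$, $0\leq j\leq r$, running from $(\{1,\ldots,N\},\emptyset)$ to $(\emptyset,\{1,\ldots,N'\})$.  At each step one arc gains or loses one element.  By \eqref{eq:balanced} and Proposition \ref{prop:pieces},
  \begin{equation}\label{eq:total}
    \chi(X_{I_j}\sqcup X'_{I'_j})=e+O(\Theta),\qquad\sigma(X_{I_j}\sqcup X'_{I'_j})=\lambda e+O(\Theta).
  \end{equation}

  Put $\mu_0=0$, and let $\mu_j-\mu_{j-1}$ be the integer which Proposition \ref{prop:pieces}(iii) supplies for the $j$th step.  Define
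  \[M_j=X_{I_j}\sqcup X'_{I'_j}\sqcup\mu_jK.\]
  All the $M_j$ are $G$-cobordant to $M_0\cong X$, so they all have signature $\lambda e$.  It follows that $\mu_r=0$, so that $M_r\cong X'$.  It also follows from \eqref{eq:total} that $|\mu_j|=O(\Theta)$ for every $j$.  Hence $\chi(M_j)\leq e+O(\Theta)$ and $\omega(M_j)=O(\Theta)$.

  Finally, we pass from $M_{j-1}$ to $M_j$ by the cobordism of Proposition \ref{prop:pieces}(iii), followed by the cancellation of at most $|\mu_{j-1}|$ pairs $K\sqcup-K$.  Each pair bounds $K\times[0,1]$, which has a bounded number of handles.  So the whole step uses $O(\Theta)$ handles.  Lemma \ref{lem:recycle} now gives $s(X,X')=O(\Theta)$, as required.
\end{proof}

\appendix
\section{Uniform transversality}

Here we prove the perturbation lemma used in \S\ref{S:embed} and \S\ref{S:cut}.  The scheme of perturbing in finitely many rounds is Donaldson's \cite{Don96}.  Our situation is easier than his, because the perturbations can have compact support.

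\begin{lem}\label{lem:transverse}
  Let $M$ be a Euclidean space or the manifold $X$ of \S\ref{S:embed}, and let $J$ be a point or $[0,1]$.  Fix a compact submanifold $\Sigma\subset\RR^D$, possibly with boundary, and a constant $\theta$.  Let $\mathcal U$ be a family of unit balls in $M$ with $1$-separated centers.  Let $f_\alpha:M\times J\to\RR^D$ be bounded tame maps such that:
  \begin{enumerate}[(i)]
  \item over each ball of $\mathcal U$, only boundedly many of the $f_\alpha$ are distinct;
  \item outside the balls of $\mathcal U$, the $f_\alpha$ are uniformly transverse to $\Sigma$.
  \end{enumerate}
  Then there is a tame map $\psi:M\to\RR^D$ with $|\psi|\leq\theta$, supported in the union of the concentric balls of radius $2$, such that all the maps $f_\alpha+\psi$ are uniformly transverse to $\Sigma$.
\end{lem}
\begin{proof}
  Color the balls with a constant number $\ell$ of colors, so that doubled balls of the same color are disjoint.  For each ball $B$, choose a tame cutoff function $\rho_B$ which equals $1$ near the closure of $B$ and is supported in its double.  We treat the colors in turn.

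  Suppose that after $i-1$ rounds the maps are bounded and tame, and that their $1$-jets are at distance at least a constant $\eta$ from the degenerate pairs, both outside the balls and over the balls of the first $i-1$ colors.  Choose a constant $\theta_i\leq\theta/\ell$ so small that adding $\rho_Bz$, for any $|z|\leq\theta_i$, changes $1$-jets by at most $\eta/2$.

  Over the closure of a ball of color $i$, written in normal coordinates, our maps form a tuple of bounded length.  By the Arzel\`a--Ascoli theorem, all these tuples lie in a $C^\infty$-compact set which depends only on constants.  Enlarge $\Sigma$ slightly to a submanifold without boundary.  For each tuple in the compact set, Sard's theorem gives a $z$ with $|z|\leq\theta_i$ such that adding $z$ makes all its members transverse to this submanifold.  Their $1$-jets are then a positive distance from the degenerate pairs.  The same $z$ works for all nearby tuples, with half that distance.

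  Passing to a finite subcover, we find a constant $\eta'$ such that every ball $B$ of color $i$ admits a vector $z_B$ achieving distance $\eta'$.  Add $\sum\rho_Bz_B$, summed over the balls of color $i$, to all the maps.  This completes the round, with $\eta$ replaced by $\min(\eta/2,\eta')$.  After $\ell$ rounds, the total perturbation is the required $\psi$.
\end{proof}

\end{document}
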